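\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title[Torelli theorems for triple coverings]{Torelli theorems for non-cyclic \'etale triple coverings}
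\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14H30}
\keywords{Prym variety, Prym map, Torelli theorem}

\begin{abstract}
We show that the Prym map for non-cyclic \'etale triple coverings of curves of genus $g$, which has degree 10 for $g=2$, is birational onto its image for every $g \geq 3$. For $g=3$ it is injective. In general, the points of its image with more than one preimage form a subset of codimension at least $(g-16)/7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g \geq 2$ and $f: Y \ra X$ a connected non-cyclic \'etale covering of degree 3. The {\it Prym variety} $P(f) = \Ker \Nm_f$ has dimension $2g-2$. It inherits from $JY$ a polarization of type $\delta = (1,\dots,1,3,\dots,3)$, with $g$ entries equal to 3. This defines the {\it Prym map}
$$
Pr_g : \cR^{nc}_{g,3} \ra \cA^{\delta}_{2g-2}
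$$
on the moduli space of these coverings. Lange and Ortega proved in \cite{lo1} that the coverings with $g=2$ are the only triple coverings of curves of positive genus whose Prym variety is principally polarized of dimension at least 2. They described its theta divisor in terms of the fibres of $f$ and deduced that $Pr_2$ has degree 10. The map $Pr_2$ was studied further in \cite{lo2} and \cite{lo3}. Our purpose is to extend this description to every genus and to compute the degree of $Pr_g$ for all $g$.

\begin{main}
{\em (a)} $Pr_g$ has degree $1$ onto its image for every $g \geq 3$.

{\em (b)} $Pr_3$ is injective.

{\em (c)} The points with more than one preimage under $Pr_g$ form a subset of codimension at least $(g-16)/7$ in the image.
\end{main}

So genus 2 is the only exception to the generic Torelli theorem. We have not been able to decide whether $Pr_g$ is injective everywhere for $g \geq 4$.

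Cyclic \'etale triple coverings behave differently. By the work of Faber \cite{f}, their Prym map has degree 16 in genus 4 and is never injective. Bor\'owka and Shatsila \cite{bs} recently proved generic injectivity for cyclic \'etale coverings of any degree $\geq 3$ of curves of genus $\geq 7$. The Galois closure of $f$ is a cyclic triple covering of the discriminant curve of $f$, but that curve is never general, so their theorem does not apply to it.\\

Section 2 fixes the notation. In Section 3 we pass to the {\it dual} polarization of $P(f)$ and show that its base locus contains the preimage of the curve
$$
\Gamma = \{ \cO_Y(y-y') \;|\; f(y)=f(y'),\; y \neq y' \} \subset P(f)
$$
(Theorem \ref{thmbase}). For $g=2$ this curve is the theta divisor found in \cite{lo1}. In Section 4 we determine the base locus for every covering with $g=3$, which gives (b) (Theorem \ref{thm3}). The idea of recovering a covering from a base locus was used for ramified double coverings by Naranjo and Ortega \cite{no}.

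Section 5 proves (a) for $g \geq 4$ (Theorem \ref{thmgen}). We follow the variational method of Donagi \cite{d} and look for $X$ among the tensors of small rank in the tangent space to the image of $Pr_g$, in the spirit of \cite{mp} and \cite{bs}. To reach all genera, we compute these tensors on a union of two elliptic curves. The last section compares the tangent spaces of two branches of the image and proves (c) (Theorem \ref{thmcodim}).

\section{Non-cyclic \'etale coverings of degree 3}

\subsection{The set up}
Let $f: Y \ra X$ be as above. Its Galois closure $Z$ is the curve of ordered fibres $(y_0,y_1,y_2)$ of $f$. The group $\cS_3$ acts on it by
$$
\sigma(y_0,y_1,y_2) = (y_1,y_2,y_0), \qquad \tau(y_0,y_1,y_2) = (y_0,y_2,y_1).
$$
With $p(y_0,y_1,y_2)=y_0$ we obtain a cartesian diagram of \'etale coverings
$$
\xymatrix@R=16pt{
 & Z \ar[dl]_{p} \ar[dr]^q & \\
 Y = Z/\langle \tau \rangle \ar[dr]_f & & D = Z/\langle \sigma \rangle \ar[dl]^{\pi}\\
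 & X &
}
$$
in which $g_Y = 3g-2$, $g_D = 2g-1$ and $g_Z = 6g-5$. We also write $\tau$ for the involution of $D$. Automorphisms act on Jacobians by direct image.

Put $P = P(f)$ and let $L$ be its polarization. The kernel of $L$ is
$$
K(L) = P \cap f^*JX = f^*JX[3],
$$
of order $3^{2g}$ (see \cite[Section 3]{lo1}). We denote by $(A,\Xi)$ and $(P_0,\Xi_0)$ the principally polarized Prym varieties of the double coverings $p$ and $\pi$. Their dimensions are $3g-3$ and $g-1$.

Fix a primitive third root of unity $\zeta$ and write $q_*\cO_Z = \cO_D \oplus \eta \oplus \eta^2$, where $\sigma^*$ acts on $\eta$ by $\zeta$. Since $\tau^*\eta \simeq \eta^{-1}$, we have $\eta \simeq \tau^*\eta \otimes \eta^{-1} \in P_0$. Conversely, a subgroup of order 3 of $P_0$ defines a covering of $D$ which is Galois over $X$ with group $\cS_3$. So giving $f$ is equivalent to giving $\pi$ and the subgroup $\langle \eta \rangle \subset P_0$. Finally we set
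$$
H = H^0(D, \omega_D \otimes \eta) \subset H^0(Z,\omega_Z).
$$
This space has dimension $2g-2$, and $H \cap \tau^*H = 0$.

\subsection{Double coverings}
We use the following results of Mumford \cite{mu}. They are stated for $\pi$, and the first two will also be applied to $p$.

(M1) The set $\Nm_\pi^{-1}(\omega_X)$ consists of two translates $P_0^+$ and $P_0^-$ of $P_0$, on which $h^0$ is even and odd respectively. They are exchanged by $N \mapsto N(d-\tau d)$ for any $d \in D$. The theta divisor is $\Xi_0 = \{N \in P_0^+ \;|\; h^0(N)>0\}$.

(M2) If $N \in \Xi_0$ and $H^0(N)$ has basis $s,t$, then the form $s\,\tau^*t - t\,\tau^*s$ annihilates the Zariski tangent space of $\Xi_0$ at $N$.

(M3) If $X$ is hyperelliptic, then $D = C_1 \times_{\PP^1} C_2$ for two double coverings $C_i \ra \PP^1$ whose branch loci form a partition of the branch locus of $X$. Moreover $(P_0,\Xi_0) = JC_1 \times JC_2$. If $X$ is non-hyperelliptic of genus 3, then $(P_0,\Xi_0)$ is the Jacobian of a smooth curve.

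\subsection{Induced coverings} \label{ssind}
We call $f$ {\it induced} if $X$ is hyperelliptic and, for a suitable numbering in (M3), $\eta \in JC_1$. In this case $\eta$ defines a covering $\widetilde T$ of $C_1$ which is Galois over $\PP^1$ with group $\cS_3$. It is the Galois closure of a simply branched triple covering $T \ra \PP^1$, and $Y$ is the normalization of $T \times_{\PP^1} X$. Conversely, every connected simply branched triple covering of $\PP^1$ whose branch locus is a proper subset of that of $X$ gives an induced covering.

\begin{lem} \label{lemirr}
The moduli space $\cR^{nc}_{g,3}$ is irreducible of dimension $3g-3$.
\end{lem}

\begin{proof}
As a stack it is finite and \'etale over the moduli stack of connected \'etale double coverings, which is smooth and irreducible. So each of its connected components contains a covering with $X$ hyperelliptic and $C_2 = \PP^1$. These coverings are the induced ones with $g_T = g-2$. They form an irreducible family by the theorem of Clebsch on simply branched coverings of $\PP^1$.
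\end{proof}

\section{The base locus of the dual polarization}

Consider the homomorphisms
$$
\varphi = (\sigma - \sigma^2) \circ p^* : P \ra A, \qquad \rho = \Nm_p \circ\, \sigma : A \ra P.
$$
Put $Q = \varphi(P)$ and $M = \cO_A(\Xi)|_Q$.

\begin{prop} \label{propdual}
{\em (a)} $\Ker \varphi = K(L)$, $\; \varphi^*M \equiv 3L$ and $\rho \circ \varphi = -3$.

{\em (b)} The subvarieties $Q$ and $q^*P_0$ are complementary in $A$. Moreover $h^0(M) = 3^{g-2}$ and $\Ker \rho = q^*P_0$.
\end{prop}

\begin{proof}
On $P$ we have
$$
\Nm_p \sigma^{\pm 1} p^* = f^*\Nm_f - 1 = -1, \qquad (1+\sigma+\sigma^2)p^* = p^*f^*\Nm_f = 0.
$$
The first identity gives $\rho\varphi = \Nm_p(\sigma^2-1)p^* = -3$, and also
$$
\Nm_p (\sigma^2-\sigma)(\sigma-\sigma^2) p^* = \Nm_p(2-\sigma-\sigma^2)p^* = 6.
$$
Hence $\varphi^*\Theta_Z \equiv 6L$. As $\Theta_Z|_A \equiv 2\Xi$, we get $\varphi^*M \equiv 3L$.

A point $x \in P$ is in $\Ker\varphi$ if and only if $p^*x$ is $\sigma$-invariant. This holds for $x \in K(L)$. Conversely, if it holds, then $3x = -\rho\varphi(x) = 0$, and $p^*x = q^*\beta$ for some $\beta \in JD$ because $q$ is cyclic and \'etale. So $x = -2x = -f^*\Nm_\pi \beta$ lies in $P \cap f^*JX$. This proves (a).

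The endomorphism $1+\sigma+\sigma^2$ vanishes on $Q$, so $Q$ is orthogonal to $q^*P_0$. Their dimensions add up to $\dim A$. By (a) we have $h^0(M) = 3^{2g-2}\cdot 3^g/3^{2g} = 3^{g-2}$, and $\rho|_Q$ has degree $3^{2g-4}$. This is the order of $K(M) = Q \cap q^*P_0$. Since $\rho$ vanishes on $q^*P_0$, its kernel equals $q^*P_0$.
\end{proof}

By part (a), the polarized variety $(Q,M)$ and the isogeny $\rho: Q \ra P$ depend only on $(P,L)$. In fact $(Q,M)$ is the dual of $(P,L)$ in the sense of \cite[Section 14.4]{bl}, up to a factor 3 when $g=2$. Hence the set
$$
B := \rho(\Bs|M|) \subset P
$$
is determined by $(P,L)$ up to translation. We describe it with the following known lemma (see \cite{mu} and \cite{bnr}).

\begin{lem} \label{lembase}
Let $Q_1$ and $Q_2$ be complementary abelian subvarieties of a principally polarized abelian variety with theta divisor $\Theta$. The base locus of the line bundle $M_1 = \cO(\Theta)|_{Q_1}$ is $\{x \in Q_1 \;|\; x + Q_2 \subset \Theta\}$.
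\end{lem}

\begin{proof}
The pull-back of $\cO(\Theta)$ to $Q_1 \times Q_2$ is an exterior product. So the translates of the theta function by points of $Q_2$ restrict to sections of $M_1$. Their span is non-zero, and it is stable under the theta group because $K(M_1) = Q_1 \cap Q_2$. This group acts irreducibly, so the span is $H^0(M_1)$.
\end{proof}

Thus $B \subset P = A/q^*P_0$ is the set of cosets of $q^*P_0$ contained in $\Xi$, and $\Bs|M|$ is the full preimage of $B$ in $Q$. Now define
$$
u: Z \ra P, \qquad z = (y_0,y_1,y_2) \mapsto \cO_Y(y_1-y_2) = \Nm_p \sigma (z - \tau z).
$$
Its image is the curve $\Gamma$ of the introduction.

\begin{thm} \label{thmbase}
For every $g \geq 2$ the set $B$ contains a translate of $\Gamma$. Moreover $\deg u^*L = 12(g-1)$.
\end{thm}

\begin{proof}
Let $N \in P_0^-$. Since $\eta \in P_0$, all three summands of
$$
H^0(q^*N) = H^0(N) \oplus H^0(N\eta) \oplus H^0(N\eta^2)
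$$
have odd dimension. So $h^0(q^*N)$ is odd and at least 3, and $\Nm_p q^*N = \omega_Y$. By (M1), for every $z \in Z$ the line bundle
\begin{equation} \label{eqF}
F_{N,z} = q^*N(z-\tau z)
\end{equation}
lies in the even component $A^+$. It has at least 2 independent sections, hence belongs to $\Xi$. For fixed $z$ these bundles fill a coset of $q^*P_0$, which corresponds to the point $u(z)$ up to a translation independent of $z$.

The pull-back of $\Theta_Y$ under the difference map $Y \times Y \ra JY$ is numerically the sum of the diagonal and of $g_Y-1$ fibres of each projection. The curve $Z \subset Y \times Y$ misses the diagonal and has degree 2 over each factor. Hence $\deg u^*L = 4(g_Y-1)$.
\end{proof}

From now on we translate $B$ so that $\Gamma \subset B$.

\section{Coverings of curves of genus 3}

In this section $g=3$. Then $Q$ has dimension 4 and $h^0(M)=3$. The isogeny $\rho: Q \ra P$ has degree 9 and satisfies $\rho^*L \equiv 3M$.

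\subsection{Coverings which are not induced}
Throughout this subsection we assume that $f$ is not induced.

\begin{lem} \label{lemnonind}
The curves $D$ and $Y$ are not hyperelliptic, and
$$
\Xi_0 \cap (\Xi_0-\eta) \cap (\Xi_0-2\eta) = \emptyset.
$$
\end{lem}

\begin{proof}
If $D$ or $Y$ is hyperelliptic, its hyperelliptic involution descends to a hyperelliptic involution of $X$. In the first case one of the curves $C_i$ of (M3) is rational. In the second case $f$ is the normalized pull-back of a triple covering $\PP^1 \ra \PP^1$, which is simply branched because $f$ is \'etale. In both cases $f$ would be induced.

Suppose $X$ is hyperelliptic. Then $C_1$ and $C_2$ are elliptic and both components of $\eta$ are non-zero. The three divisors consist of three distinct horizontal and three distinct vertical curves, so no point lies on all of them.

If $X$ is not hyperelliptic, $\Xi_0$ is a smooth curve of genus 2. A point of the intersection would give distinct points $a,b,c$ of this curve with $b-a \sim c-b \sim a-c \sim \eta$. Then $2b \sim a+c$ and $2c \sim a+b$. So $b$ and $c$ would be Weierstrass points and $2\eta = 0$, a contradiction.
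\end{proof}

Since $\Xi_0$ is ample, any two of the three divisors meet in a finite set. The Abel--Prym map $d \mapsto d-\tau d$ embeds $D$ into a translate of $P_0$ as a curve of class $2\Xi_0$ (see \cite[Sections 12.2 and 12.5]{bl}).

By Clifford's theorem $h^0(N)=1$ for all $N \in P_0^-$. So a suitable Poincar\'e bundle $\cN$ on $D \times P_0^-$ has a section $n$ which restricts to a generator $n_N$ of $H^0(N)$ for every $N$. We claim that the divisor of $n$ is the pull-back of $\Xi_0$ under
\begin{equation} \label{eqpull}
D \times P_0^- \ra P_0^+, \qquad (d,N) \mapsto N(\tau d - d).
\end{equation}
Indeed, the two divisors have the same support by (M1). They contain no curve $D \times \{N\}$ and both have degree 4 on these curves. The divisor of $n_N$ is reduced for general $N$, since every reduced canonical divisor of $X$ is the norm of a divisor with class in $P_0^-$. The claim follows.

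In particular $n(d,\cdot)$ is an equation of a translate $\Xi_d \subset P_0^-$ of $\Xi_0$. We have $\Xi_d \neq \Xi_{\tau d}$, because $2d \not\sim 2\tau d$.

The products $n_{N\eta}\,\tau^*n_N \in H$ form a section of a line bundle $(\omega_D\otimes\eta) \boxtimes \cL$ on $D \times P_0^-$, where
\begin{equation} \label{eqL}
\cL \simeq \cO\big((\Xi_d-\eta) + \Xi_{\tau d}\big) \quad \mbox{for every } d \in D.
\end{equation}
So every $\ell \in H^*$ defines a section $\Psi_\ell(N) = \ell(n_{N\eta}\,\tau^*n_N)$ of $\cL$.

\begin{lem} \label{lemspan}
The linear map $\ell \mapsto \Psi_\ell$ is injective.
\end{lem}

\begin{proof}
We must show that the products span $H$. Consider $D$ as a curve in $P_0$ and take $\Xi_0$ symmetric. By \eqref{eqpull}, the divisors of the products are cut out on $D$ by the divisors $(\Xi_0+a+c) + (\Xi_0-a)$, where $c$ is fixed and $a$ runs through $P_0$. By the addition formula for theta functions, these span a complete linear system $|\cL'|$.

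The line bundle $\cL'(-D)$ is numerically trivial, and by adjunction it restricts to $\eta$ on $D$. Hence it is non-trivial and has no cohomology. So the restriction map $H^0(\cL') \ra H$ is surjective.
\end{proof}

\begin{lem} \label{lemcomp}
The curve $\Gamma$ is an irreducible component of $B$.
\end{lem}

\begin{proof}
Fix $z \in Z$ and put $d = q(\tau z)$. For $N \in P_0^-$ we consider $n_k = n_{N\eta^k}$, with $k$ taken modulo 3, as a section of $q^*N$. If $n_0(d) \neq 0$, the line bundle $F_{N,z}$ of \eqref{eqF} has $h^0=2$ by parity, and its sections come from the sections of $q^*N$ vanishing at $\tau z$. A basis $s,t$ of these satisfies, up to a scalar,
$$
s \wedge t = \sum_k n_k(\tau z)\; n_{k+2} \wedge n_{k+1}.
$$
Hence $s\,\tau^*t - t\,\tau^*s = w_N - \tau^*w_N$, where
$$
w_N = \sum_k n_k(\tau z)\; n_{k+2}\,\tau^*n_{k+1} \in H.
$$
The preimage of $B$ in $A^+$ lies in $\Xi$ and is invariant under $q^*P_0$. By (M2), its tangent space at a point over $u(z)$ is therefore annihilated by all the forms $w_N - \tau^*w_N$. Since $\dim A = 6$ and $\dim P_0 = 2$, it suffices to show that the $w_N$ span a subspace of codimension at most 1 in the 4-dimensional space $H$.

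Let $\vartheta_k(N) = n_k(d)$ be the equation of $\Xi_d - k\eta$, and let $\cI$ be the ideal sheaf generated by $\vartheta_0$ and $\vartheta_1$. By \eqref{eqL} its Koszul resolution gives
$$
0 \ra \cO(\Xi_{\tau d}-\Xi_d) \ra \cL(-\Xi_d) \oplus \cO(\Xi_{\tau d}) \ra \cI \otimes \cL \ra 0.
$$
The first term has no cohomology and the two summands are principal polarizations. So $h^0(\cI \otimes \cL)=2$, and by Lemma \ref{lemspan} the space
$$
W = \{\ell \in H^* \;|\; \Psi_\ell \in H^0(\cI \otimes \cL)\}
$$
has dimension at most 2.

Suppose that $\ell(w_N)=0$ for all $N$. Then locally $\vartheta_2\Psi_\ell \in \cI$. By Lemma \ref{lemnonind}, $\vartheta_2$ is a unit wherever $\vartheta_0$ and $\vartheta_1$ vanish, so $\ell \in W$.

Evaluation at $d$ also belongs to $W$, since it gives the section $n_1(d)n_0(\tau d)$. However, it does not annihilate all the $w_N$. Indeed, there is an $N \in \Xi_d$ outside $\Xi_d-\eta$, $\Xi_d-2\eta$ and $\Xi_{\tau d}$, and for it
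$$
w_N(\tau z) = n_2(\tau z)\,n_1(\tau z)\,n_0(z) \neq 0.
$$
So the annihilator of the $w_N$ is a proper subspace of $W$.
\end{proof}

\begin{prop} \label{propB}
The map $u$ is an isomorphism of $Z$ onto $B$. No non-trivial translation of $P$ preserves $B$.
\end{prop}

\begin{proof}
As $Y$ is not hyperelliptic, its difference map is an injective immersion outside the diagonal. So $u$ is an embedding, and $L \cdot \Gamma = 24$ by Theorem \ref{thmbase}. The preimage $\widetilde\Gamma$ of $\Gamma$ in $Q$ therefore has degree
$$
M \cdot \widetilde\Gamma = \tfrac{1}{3} \cdot 9 \cdot 24 = 72 = 4!\, h^0(M) = M^4.
$$
On the other hand, the degrees of the irreducible components of an intersection of divisors of $|M|$ add up to at most $M^4$. This follows by intersecting with one divisor at a time: an irreducible variety is either contained in the divisor, or is replaced by components whose total degree is not larger.

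By Lemma \ref{lemcomp} the components of $\widetilde\Gamma$ are components of $\Bs|M|$, so there are no others. Thus $B = \Gamma$. The base scheme of $|M|$ is then a complete intersection curve of degree 72, and so it is the reduced curve $\widetilde\Gamma$.

Suppose $B + \rho(a) = B$ for some $a \in Q$. Then all sections of $t_a^*M$ vanish on $\widetilde\Gamma$. The Koszul resolution
$$
0 \ra M^{-3} \ra (M^{-2})^{\oplus 3} \ra (M^{-1})^{\oplus 3} \ra \cI_{\widetilde\Gamma} \ra 0
$$
shows that $H^0(\cI_{\widetilde\Gamma} \otimes t_a^*M) = 0$ unless $t_a^*M \simeq M$. Hence $a \in K(M)$, that is $\rho(a)=0$.
\end{proof}

\begin{prop} \label{propnonind}
If $f' \in \cR^{nc}_{3,3}$ is any covering with $Pr_3(f') = Pr_3(f)$, then $f' \simeq f$.
\end{prop}

\begin{proof}
Identify the two Prym varieties and mark the objects attached to $f'$ with a prime. By Theorem \ref{thmbase}, a translate of $u'$ maps $Z'$ onto $B \simeq Z$. Both curves have genus 13, so this map is an isomorphism. We may thus assume $Z'=Z$ and $u' = u+c$.

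From $u\tau = -u$ and $u'\tau' = -u'$ we get $u\tau'\tau = u-2c$. Proposition \ref{propB} implies $2c=0$ and $\tau'=\tau$. In particular $A'=A$.

The maps $u$ and $u'$ induce the same homomorphism $JZ \ra P$. Its restriction to $A$ is $2\rho$, so $q^*P_0 = q'^*P_0'$ by Proposition \ref{propdual}. The endomorphism
$$
e = (1+\sigma+\sigma^2)(1-\tau)
$$
of $JZ$ is 6 times the orthogonal projector onto $q^*P_0$. Hence $e'=e$, and the composition of $e$ with an Abel map of $Z$ is invariant under $\sigma'$.

Up to translation this composition is
$$
Z \stackrel{q}{\ra} D \hookrightarrow P_0 \ra P_0/\langle \eta \rangle = q^*P_0.
$$
A translation preserving a curve of class $2\Xi_0$ has order at most 2, so $D+\eta \neq D$. Therefore the composition has degree 3 onto its image, which forces $\sigma' \in \langle \sigma \rangle$. So the two Galois groups coincide and $f' \simeq f$.
\end{proof}

\subsection{Induced coverings}
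Now let $f$ be induced, with the notation of subsection \ref{ssind}. Consider the curve $C = T \times_{\PP^1} C_2$ and its projections
$$
\nu: C \ra T, \qquad \mu: C \ra C_2
$$
of degrees 2 and 3. Let $\iota$ denote the involution of $\nu$. The triple $(C,\iota,\mu)$ determines $T \ra \PP^1$ and $C_2 \ra \PP^1$, and hence $f$. There are two cases:

(I) $T = \PP^1$, $C_2$ is elliptic and $C$ is hyperelliptic of genus 5;

(II) $T$ is elliptic, $C_2 = \PP^1$ and $C$ has genus 4.

In both cases the Prym variety $P(\mu) \subset JC$ has dimension 4.

\begin{lem} \label{lemind}
The variety $(Q,M)$ is isomorphic to $(P(\mu), \Theta_C|_{P(\mu)})$ in case {\em (I)} and to $(JC, \Theta_C + \Nm_\nu^*\Theta_T)$ in case {\em (II)}.
\end{lem}

\begin{proof}
We have $Z = \widetilde T \times_{\PP^1} C_2$, with group $\cS_3 \times \langle \iota \rangle$. Here $\tau = \kappa\iota$ for an involution $\kappa$ of the first factor, and $C = Z/\langle \kappa \rangle$. Let $r: Z \ra C$ be the quotient map and put
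$$
\psi = (1-\tau)\sigma r^* = (\sigma-\sigma^2\iota)r^* : P(\mu) \ra A.
$$
On $P(\mu)$ we have $(1+\sigma+\sigma^2)r^* = 0$ and $\Nm_r\sigma^{\pm1}r^* = -1$. So $\psi$ takes values in $Q$, and
$$
\Nm_r(\sigma^2-\sigma\iota)(\sigma-\sigma^2\iota)r^* = \Nm_r\big(2-(\sigma+\sigma^2)\iota\big)r^* = 4+2\iota.
$$
Hence $\psi^*M$ is the polarization obtained by composing $\Theta_C|_{P(\mu)}$ with $2+\iota = 1+\nu^*\Nm_\nu$. This is the polarization in the statement.

In case (I) it has type $(1,1,1,3)$. In case (II) its Euler characteristic is also 3, because $2+\iota$ has eigenvalues $3,1,1,1$ on the tangent space of $JC$. As $h^0(M)=3$, the map $\psi$ is an isomorphism onto $Q$.
\end{proof}

\begin{prop} \label{propind}
The set $B$ is a curve in case {\em (I)} and a surface in case {\em (II)}. In each case $(Q,M)$ determines $(C,\iota,\mu)$.
\end{prop}

\begin{proof}
A semistable vector bundle of degree 0 on an elliptic curve is an iterated extension of line bundles of degree 0. So its general twist of degree 0 has no sections.

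(I) By Lemmas \ref{lembase} and \ref{lemind}, $B$ is the set of cosets of $\mu^*JC_2$ contained in $\Theta_C \subset \Pic^4(C)$. If $F$ lies in such a coset, the bundle $\mu_*F$ of rank 3 and degree 0 is unstable. So either $\mu_*F$ or its dual $\mu_*(\omega_C \otimes F^{-1})$ has a line subbundle $G$ of positive degree. By adjunction, $F$ or $\omega_C \otimes F^{-1}$ equals $\mu^*G(c)$ with $\deg G = 1$ and $c \in C$.

The class $\omega_C(-c-\iota c)$ is three times the hyperelliptic class, which is a pull-back from $C_2$. So $F$ itself has this form in either case. Conversely, all line bundles of this form are effective. Thus $B$ is a translate of the image of $C$ in $JC/\mu^*JC_2 \simeq P$.

This image generates $P$, so it has geometric genus at least 4. By the Hurwitz formula $C$ is its normalization. We recover $\mu^*JC_2$ as the kernel of $JC \ra P$, then its complement $P(\mu)$, and then $\mu$ as the map $C \ra JC/P(\mu)$. Finally $\iota$ is the hyperelliptic involution.

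(II) Put $E = \nu^*JT$. If $F \in \Pic^3(C)$ satisfies $F+E \subset \Theta_C$, then $\nu_*F$ is unstable, so that $F = \nu^*G(c)$ with $\deg G = 1$. The converse is clear. Hence
$$
S = \{x \in JC \;|\; x+E \subset \Theta_C\}
$$
is a translate of the surface $C+E$.

We claim that $\Bs|M| = S$. The divisors $t_{\nu^*b}^*\Theta_C + \Nm_\nu^*t_{-b}^*\Theta_T$ with $b \in JT$ belong to $|M|$, and a given point lies on the second summand for only one $b$. This shows $\Bs|M| \subset S$. On a fibre of $\Nm_\nu$ the bundles $M$ and $\cO(\Theta_C)$ agree, so Lemma \ref{lembase} gives the other inclusion.

As $C$ generates $JC$, the identity component of the stabilizer of $S$ is $E$. The involution $\iota$ acts as 1 on $E$ and as $-1$ on the complement of $E$ with respect to $M$. So we recover the action of $\iota$ on $Q$, and then $\Theta_C$ by composing $M$ with $(2+\iota)^{-1}$. The Torelli theorem gives $(C,\iota)$.

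The ramification divisor of $\nu$ consists of two fibres of $\mu$, so $\omega_C = \mu^*\cO(2)$. Therefore $\mu$ is given by the unique $g^1_3$ of the non-hyperelliptic curve $C$ of genus 4.
\end{proof}

Propositions \ref{propnonind} and \ref{propind} together prove the following.

\begin{thm} \label{thm3}
The Prym map $Pr_3: \cR^{nc}_{3,3} \ra \cA_4^{(1,3,3,3)}$ is injective.
\end{thm}

\section{The degree of the Prym map}

\subsection{The differential} \label{ssdiff}
In this section $g \geq 4$. The map $s \mapsto s+\tau^*s$ identifies $H$ with the space of forms of trace zero on $Y$, which is the cotangent space of $P$. The codifferential of the period map of $Y$ is the multiplication of forms. Composing it with the trace, we see that the codifferential of $Pr_g$ is, up to a constant,
$$
m: \Sym^2 H \ra H^0(X,\omega_X^2), \qquad s^2 \mapsto s\,\tau^*s.
$$
Let $\cT \subset \Sym^2H^*$ be the image of the dual of $m$. It is a space of quadratic forms on $H$. The point $x = \pi(d)$ of the bicanonical curve gives the form
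$$
\xi_x(s) = s(d)\,s(\tau d).
$$
These definitions make sense for connected \'etale $\cS_3$-coverings of stable curves as well.

Let $\Sigma \subset \PP(\Sym^2H^*)$ be the variety of forms of rank at most 2, that is, of products of two linear forms. Let $\Sigma^0$ be the open subset of forms of rank 2. Ordering the two factors defines an \'etale double covering $\widetilde\Sigma \ra \Sigma^0$.

We denote by $U \subset \cR^{nc}_{g,3}$ the Zariski open set where $m$ is surjective and all $\xi_x$ have rank 2. For $f \in U$ the curve $X$ is embedded in $\PP(\cT) \cap \Sigma^0$. Its preimage in $\widetilde\Sigma$ is $D$, and the first factor defines the map $D \ra \PP(H^*)$ given by $|\omega_D \otimes \eta|$. Hence {\it the curve $X \subset \Sigma^0$ determines $f$}. We have to single it out in $\PP(\cT) \cap \Sigma^0$.

\subsection{A cyclic covering of an elliptic curve}
Put $n = g-1 \geq 3$. Let $\widetilde E \ra E$ be a connected \'etale triple covering of an elliptic curve, given by a 3-division point $\epsilon$. Choose points $c_1,\dots,c_n \in \widetilde E$ whose images $p_i \in E$ are distinct modulo $\langle \epsilon \rangle$, and put
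$$
L_\pm = \omega_E(p_1+\dots+p_n) \otimes \epsilon^{\pm1}, \qquad H_\pm = H^0(L_\pm).
$$
The elements of $H_\pm$ are meromorphic forms on $\widetilde E$. Since $\epsilon$ is non-trivial, their residues at the $c_i$ are coordinates $x_1,\dots,x_n$ on $H_+$ and $y_1,\dots,y_n$ on $H_-$.

Let $s_i$ and $t_i$ be the dual bases. As meromorphic sections of $\omega_E \otimes \epsilon^{\pm1}$, both have their only pole at $p_i$. Their only zero is $p_i+\epsilon$ and $p_i-\epsilon$ respectively. We write $e^\pm = p_n \pm \epsilon$.

A linear form $\alpha$ on $H^0(L_+ \otimes L_-)$ defines a quadratic form $(s,t) \mapsto \alpha(st)$ on $H_+ \oplus H_-$. Let $\cT_E$ be the space of these forms. They are combinations of the monomials $x_iy_j$. Evaluation at a point of $E$ gives $\xi_{p_i} = x_iy_i$ and, for all other $e \in E$,
$$
\xi_e = \Big(\sum_i s_i(e)x_i\Big)\Big(\sum_j t_j(e)y_j\Big).
$$
Let $\cD \subset \cT_E$ be the span of $x_1y_1,\dots,x_ny_n$.

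\begin{lem} \label{lemell}
{\em (a)} $\dim \cT_E = 2n$.

{\em (b)} The forms of rank at most $2$ in $\cT_E$ are the multiples of the $\xi_e$. Write $\xi_e = ab$ with $a \in H_+^*$ and $b \in H_-^*$. Then $\cT_E \cap (aH_-^* + H_+^*b)$ has dimension at most $2$.

{\em (c)} Let $\alpha \in \cT_E$. If $\alpha$ contains no monomial $x_ny_j$ with $j<n$, then $\alpha \in \cD + \CC\xi_{e^+}$. If it contains no monomial $x_jy_n$ with $j<n$, then $\alpha \in \cD + \CC\xi_{e^-}$. If both conditions hold, then $\alpha \in \cD$.
\end{lem}

\begin{proof}
We use the base point free pencil trick: if $W \subset H^0(G)$ has no base points and $H^1(G' \otimes G^{-1})=0$, then $W \cdot H^0(G') = H^0(G \otimes G')$. As $L_- \otimes L_+^{-1} = \epsilon$ has no cohomology, this gives (a).

A non-zero $\alpha \in \cT_E$ of rank at most 2 is a product $ab$ with $a \in H_+^*$ and $b \in H_-^*$. So it annihilates $W \cdot H_-$, where $W = \Ker a$. Hence $W$ has a base point $e$, and $W = H^0(L_+(-e))$. The bundle $L_+(-e)$ has degree at least 2, so $W \cdot H_- = H^0(L_+ \otimes L_-(-e))$. Thus $\alpha$ is a multiple of $\xi_e$. The elements of $aH_-^*+H_+^*b$ vanish on $\Ker a \oplus \Ker b$, and
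$$
\Ker a \cdot \Ker b = H^0(L_+ \otimes L_-(-2e))
$$
has codimension 2. This proves (b).

In the first case of (c), we subtract a multiple of $x_ny_n$ and may assume that $\alpha$ does not involve $x_n$. Then $\alpha$ annihilates
$$
s_n H_- = H^0\big(L_+ \otimes L_-(-p_1-\dots-p_{n-1}-e^+)\big).
$$
So it is a combination of the evaluations at these $n$ distinct points. The second case is symmetric. The last assertion follows, since $\xi_{e^+}$ contains the monomial $x_1y_n$.
\end{proof}

\subsection{A degenerate covering}
Take a second set of data $\widetilde E' \ra E'$, $c'_1,\dots,c'_n$ of the same kind. We choose the points so that
\begin{equation} \label{eqgen}
\begin{gathered}
\frac{s_1}{s_2}(e^+) \neq \frac{s'_1}{s'_2}(e'^+), \qquad \frac{t_1}{t_2}(e^-) \neq \frac{t'_1}{t'_2}(e'^-), \\
\frac{s_1t_2}{s_2t_1}(e^\pm) \neq \frac{s'_1t'_2}{s'_2t'_1}(e'^\mp).
\end{gathered}
\end{equation}
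This holds for general $c_1$ when the other points are fixed. Indeed, for fixed $e$, the value $s_1(e)$ vanishes exactly when $p_1 = e-\epsilon$, and $t_1(e)$ exactly when $p_1 = e+\epsilon$. So the left hand sides are non-constant functions of $c_1$.

Form the $\cS_3$-coverings $\widetilde E \sqcup \tau\widetilde E$ of $E$ and $\widetilde E' \sqcup \tau\widetilde E'$ of $E'$. Glue them equivariantly by identifying
$$
c_i \mbox{ with } c'_i \quad (i<n), \qquad c_n \mbox{ with } \tau c'_n.
$$
The result is a connected \'etale $\cS_3$-covering $Z_0$ of a stable curve $X_0 = E \cup E'$ of genus $g$.

For this covering, restricting $s$ and $\tau^*s$ to $\widetilde E$ identifies $H$ with $H_+ \oplus H_-$. In the same way $H = H'_+ \oplus H'_-$. After changing the sign of all primed coordinates, the residue conditions at the nodes read
$$
x'_i = x_i, \quad y'_i = y_i \quad (i<n), \qquad x'_n = y_n, \quad y'_n = x_n.
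$$
The space $\cT$ of this covering is $\cT_0 = \cT_E + \cT_{E'}$. Consider an element $\xi = \alpha+\alpha'$ of this sum and indices $i,j<n$. Then:

(i) $\xi$ contains no square of a coordinate and no monomial $x_ix_j$ or $y_iy_j$;

(ii) the monomials $x_ny_j$ and $x_jy_n$ come only from $\alpha$;

(iii) the monomials $y_ny_j = x'_ny'_j$ and $x_jx_n = x'_jy'_n$ come only from $\alpha'$.

By Lemma \ref{lemell} (c) we get $\cT_E \cap \cT_{E'} = \cD$. So $\dim \cT_0 = 3n = 3g-3$, and $m$ is surjective. We also write $X_0$ for the bicanonical image of $X_0$ in $\PP(\cT_0)$, a curve of degree $4g-4$.

Let $V \subset \Sigma^0$ be the Segre variety of products of a linear form in $x_n,y_n$ with a linear form in the other $2n-2$ coordinates.

\begin{lem} \label{lemdeg}
The scheme $R_0 = \PP(\cT_0) \cap \Sigma$ is supported in the union of $X_0$ and $V$, and these two sets are disjoint. It is generically reduced along $X_0$.
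\end{lem}

\begin{proof}
If $e \in X_0$ is not a node, each factor of $\xi_e$ misses at most one of its $n$ coordinates. So $\xi_e$ contains a monomial $x_iy_j$ with $i,j<n$ and is not in $V$. The nodes $x_iy_i$ are not in $V$ either.

Let $\xi = ab = \alpha+\alpha'$ be a point of $R_0$. Write $\mathbf x = (x_1,\dots,x_{n-1})$ and $\mathbf y = (y_1,\dots,y_{n-1})$. By (i), each of the four groups of coordinates $\mathbf x$, $\mathbf y$, $x_n$, $y_n$ occurs in at most one of the factors $a$ and $b$. In what follows $j<n$, and congruences are modulo $\cD$.

Suppose first that $\mathbf x$ and $\mathbf y$ do not occur in the same factor. We may assume that $b$ does not involve $\mathbf x$ and $a$ does not involve $\mathbf y$.

If $x_n$ and $y_n$ both occur in $a$, then $b$ involves only $\mathbf y$. So $\xi$ contains no $x_jy_n$ and no $x_jx_n$. Lemma \ref{lemell} (c) gives $\alpha \equiv \lambda\xi_{e^-}$ and $\alpha' \equiv \lambda'\xi_{e'^-}$. Looking at the monomials $x_ny_j$ and $y_ny_j$, we see that $b$ is proportional to both $\sum_{j<n} t_j(e^-)y_j$ and $\sum_{j<n} t'_j(e'^-)y_j$. This contradicts \eqref{eqgen}. By the symmetric argument, $x_n$ and $y_n$ do not both occur in $b$.

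Two possibilities remain. If $b$ does not involve $x_n$ and $a$ does not involve $y_n$, then $\xi$ contains none of the monomials in (iii). So $\alpha' \in \cD$ and $\xi \in \cT_E$. If $a$ does not involve $x_n$ and $b$ does not involve $y_n$, then in the same way $\xi \in \cT_{E'}$. In both cases $\xi \in X_0$ by Lemma \ref{lemell} (b).

Suppose next that $\mathbf x$ and $\mathbf y$ both occur in $a$, so that $b$ involves only $x_n$ and $y_n$. If it involves both, then $\xi \in V$. If $b = x_n$, then $\xi$ contains no $x_jy_n$ and no $y_ny_j$. Hence $\alpha \equiv \lambda\xi_{e^-}$ and $\alpha' \equiv \lambda'\xi_{e'^+}$. Here $\lambda\lambda' \neq 0$, because $\xi$ contains some $x_ny_j$ and some $x_jx_n$. The monomials $x_1y_2$ and $x_2y_1$ must cancel in $\alpha+\alpha'$, which contradicts the second line of \eqref{eqgen}. The case $b=y_n$ is symmetric.

Finally, let $e \in E$ be general and write $\xi_e = ab$, so that all $x_i$ occur in $a$ and all $y_i$ occur in $b$. The tangent space of the cone over $R_0$ at $\xi_e$ consists of the forms $ab_1+a_1b$ which lie in $\cT_0$. Such a form contains no squares, so $a_1 \in H_+^*$ and $b_1 \in H_-^*$. Then it contains none of the monomials in (iii), and therefore lies in $\cT_E$. By Lemma \ref{lemell} (b) the tangent space has dimension at most 2. The same argument applies to $E'$.
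\end{proof}

\begin{prop} \label{propopen}
There is a non-empty subset of $U$, open in the classical topology, on which the following holds: $X$ is the only complete irreducible curve in $\PP(\cT) \cap \Sigma^0$ whose preimage in $\widetilde\Sigma$ is connected.
\end{prop}

\begin{proof}
The \'etale covering $Z_0 \ra X_0$ extends to the universal deformation $(X_t)$ of $X_0$. The spaces $H$ form a vector bundle on the base, which we trivialize. For small $t$ the map $m$ remains surjective, so the schemes $R_t = \PP(\cT_t) \cap \Sigma$ are the fibres of a proper family.

The covering $\widetilde\Sigma$ has a section over $V$. So there are disjoint open neighbourhoods $\Omega$ of $X_0$ and $\Omega'$ of $V$ in $\Sigma^0$ such that $\widetilde\Sigma$ is trivial over $\Omega'$. By Lemma \ref{lemdeg}, for small $t$ we have $R_t \subset \Omega \cup \Omega'$, and the bicanonical image of $X_t$ lies in $\Omega$. In particular the smooth fibres belong to $U$.

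The schemes $R_t \cap \Omega$ again form a proper family. Its special fibre has dimension 1 and degree $4g-4$, by Lemma \ref{lemdeg}. By semicontinuity of the Hilbert polynomial, $R_t \cap \Omega$ has dimension 1 and degree at most $4g-4$. So $X_t$ is the only curve in it. Any other irreducible curve in $R_t$ lies in $\Omega'$, and its preimage in $\widetilde\Sigma$ is disconnected.
\end{proof}

\begin{thm} \label{thmgen}
For every $g \geq 3$ the Prym map $Pr_g$ is birational onto its image.
\end{thm}

\begin{proof}
By Theorem \ref{thm3} we may assume $g \geq 4$. By Lemma \ref{lemirr} and Proposition \ref{propopen} the set $U$ is dense. So the closure $\cP$ of the image of $Pr_g$ has dimension $3g-3$.

Let $\widetilde\cP$ be the reduced preimage of $\cP$ in a fine moduli space of polarized abelian varieties with level structure. Remove from $\cP$ the image of the singular locus of $\widetilde\cP$ and the closure of $Pr_g(\cR^{nc}_{g,3} \setminus U)$. This leaves a dense open set $\cP^0$.

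Let $f$ lie over $\cP^0$ and choose a level structure on $P(f)$. The base of the universal deformation of $f$ is then immersed in $\widetilde\cP$, so $\cT$ is the tangent space of $\widetilde\cP$. Hence an isomorphism $P(f') \simeq P(f)$ of polarized varieties identifies $H'$ with $H$ and $\cT'$ with $\cT$.

Since $f' \in U$, the curve $X'$ lies in $\PP(\cT) \cap \Sigma^0$ and has the connected preimage $D'$ in $\widetilde\Sigma$. If $f$ belongs to the open set of Proposition \ref{propopen}, this gives $X'=X$, and so $f' \simeq f$ by subsection \ref{ssdiff}. Thus the fibre through $f$ is a single point for a Zariski dense set of coverings $f$, and the degree is 1.
\end{proof}

\section{The locus of non-injectivity}

For an effective divisor $\Delta$ on $X$, let $\langle \Delta \rangle \subset H^*$ be the annihilator of the sections vanishing on $\pi^*\Delta$. By the Riemann--Roch theorem,
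$$
\dim \langle \Delta \rangle = 2\deg\Delta - h^0(\eta(\pi^*\Delta)).
$$
By the {\it image} of a quadratic form on $H$ we mean the image of the associated map $H \ra H^*$.

\begin{lem} \label{lemsep}
If $3\deg\Delta < \gon(X)$, then $h^0(\eta(\pi^*\Delta))=0$.
\end{lem}

\begin{proof}
A section is a rational function $\phi$ on $Z$ with $\sigma^*\phi = \zeta\phi$ and poles bounded by the pull-back of $\Delta$. The functions $\phi^3+\tau^*\phi^3$ and $\phi\,\tau^*\phi$ descend to $X$, where their poles are bounded by $3\Delta$. So they are constant. Then $\phi$ is constant, and hence zero.
\end{proof}

The next lemma adapts the rank estimate for Schiffer variations in \cite{g}.

\begin{lem} \label{lemrank}
Let $r \geq 1$ and $\gon(X) > 3r+6$. The image of any form of rank $2r$ in $\cT$ is $\langle \Delta \rangle$ for some effective divisor $\Delta$ of degree $r$.
\end{lem}

\begin{proof}
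Note that $g \geq 2\gon(X)-3 > 6r+9$. Let the form be given by $\xi \in H^0(\omega_X^2)^*$. The secant varieties of the bicanonical curve have the expected dimension. So $\xi$ factors through $H^0(\omega_X^2|_\Delta)$ for an effective divisor $\Delta$ of degree $k \leq (3g-2)/2$.

Choose $k$ minimal. Then $\xi$ vanishes on no non-zero submodule of $\omega_X^2|_\Delta$, so it defines a non-degenerate quadratic form on the $2k$-dimensional space $H^0(\omega_D \otimes \eta|_{\pi^*\Delta})$. The given form is its pull-back under the restriction map from $H$, whose image has codimension $a = h^0(\eta(\pi^*\Delta))$. Hence $2r \geq 2k-2a$. If $a=0$, then $k=r$ and the image is $\langle \Delta \rangle$.

Suppose $a>0$. Lemma \ref{lemsep} gives $k \geq r+3$, so $a \geq 3$. Moreover
$$
h^1(\eta(\pi^*\Delta)) = 2g-2-2k+a \geq 2g-2-k-r \geq \tfrac{g}{2}-1-r \geq 2.
$$
Therefore $\Cliff(D) \leq 2k-2a+2 \leq 2r+2$. By \cite{cm} the gonality of a curve exceeds its Clifford index by at most 3. So $\gon(X) \leq \gon(D) \leq 2r+5$, a contradiction.
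\end{proof}

\begin{prop} \label{propbranch}
Let $c \geq 0$ and let $f$ and $f'$ be coverings of curves of gonality greater than $3c+9$. Suppose that, under some isomorphism $H' \simeq H$, the space $\cT \cap \cT'$ has codimension at most $c$ in $\cT'$. Then $f' \simeq f$.
\end{prop}

\begin{proof}
Let $r-1$ be the codimension, so that both gonalities exceed $3r+6$. Choose general points $x'_0,\dots,x'_r \in X'$. The forms $\xi_{x'}$ span $\cT'$, so any $r-1$ of the $\xi_{x'_i}$ give a basis of $\cT'/(\cT \cap \cT')$. Hence for each $j$ some combination of the $\xi_{x'_i}$ with $i \neq j$, with all coefficients non-zero, lies in $\cT$.

By Lemma \ref{lemsep} the planes $\langle x'_i \rangle$ are independent, so this combination has rank $2r$. Lemma \ref{lemrank} gives a divisor $\Delta_j$ of degree $r$ on $X$ with
$$
\langle \Delta_j \rangle = \bigoplus_{i \neq j} \langle x'_i \rangle.
$$
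Let $\Delta$ be the smallest divisor containing all the $\Delta_j$. Then $\langle \Delta \rangle = \sum_j \langle \Delta_j \rangle$ has dimension $2r+2$. Lemma \ref{lemsep} applies to divisors of degree at most $r+2$, so $\deg\Delta = r+1$ and $H$ maps onto $H^0(\omega_D \otimes \eta|_{\pi^*\Delta})$. It follows that
$$
\langle x'_0 \rangle = \langle \Delta_1 \rangle \cap \dots \cap \langle \Delta_r \rangle = \langle \Delta_1 \cap \dots \cap \Delta_r \rangle = \langle x \rangle
$$
for a point $x \in X$.

By Lemma \ref{lemsep} the maps $x \mapsto \langle x \rangle$ embed $X$ and $X'$ into the Grassmannian of planes in $H^*$. We have just seen that their images coincide. Restricting the tautological bundle, we get an isomorphism $X \simeq X'$ under which $\pi_*\eta \simeq \pi'_*\eta'$. Now $\det\pi_*\eta$ is the 2-division point defining $\pi$, and $\pi^*\pi_*\eta = \eta \oplus \eta^{-1}$. So $f' \simeq f$.
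\end{proof}

\begin{thm} \label{thmcodim}
Let $g \geq 3$. The points with more than one preimage under $Pr_g$ form a subset of codimension at least $(g-16)/7$ in the image of $Pr_g$.
\end{thm}

\begin{proof}
This set is constructible. Suppose that it contains an irreducible variety $W$ of dimension $3g-3-c$, with $g > 7c+16$. The coverings of curves of gonality at most $3c+9$ depend on at most
$$
2g+2(3c+9)-5 < 3g-3-c
$$
parameters. So none of them lies over a general point of $W$.

Choose an irreducible family of pairs $f \not\simeq f'$, together with an isomorphism of their Prym varieties and a level structure, which dominates $W$. At a general member, the image of the differential of the period map of this family has dimension $3g-3-c$. It is contained in both $\cT$ and $\cT'$. This contradicts Proposition \ref{propbranch}.
\end{proof}

\end{document}
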